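\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gmaj}{\mathrm{maj}_{\mathbf q}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
\title[The Klyachko idempotent and oriented trees]{The Klyachko idempotent and $P$-partitions of oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasebe and Tsujie asked whether the $P$-partition enumerator distinguishes oriented trees, and Aval, Djenabou and McNamara conjectured that it does. This is a directed counterpart of Stanley's question on the chromatic symmetric function.

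An oriented tree can be peeled in rounds, by removing pendant in-trees and pendant out-trees alternately. For trees that need at least seven rounds, we prove the conjecture when the vertices that reach the last six rounds are sources or sinks. The degrees, and the shape and orientation of the rest of the tree, are arbitrary. The proof uses a limit of the multi-parameter Klyachko idempotent to factor an invariant of the unrooted tree at a central vertex. The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

McNamara and Reutenauer \cite{MR} used Stanley's theory of $P$-partitions to show that their multi-parameter Klyachko idempotent is a Lie element. Our aim is to use this connection in the opposite direction, and to apply their idempotent to the problem of recovering a poset from its $P$-partitions.

The \emph{$P$-partition enumerator} of a finite poset $P$ is the quasisymmetric function
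\[
K_P=\sum_f \prod_{p\in P} y_{f(p)},
\]
where $f$ runs over the order-preserving maps from $P$ to the positive integers. We regard an oriented tree as a poset, with $u<v$ for every edge $u\to v$. The following statement is a question in \cite[Problem 6.1]{HT} and a conjecture in \cite{ADM}.

\begin{conjecture}\label{con:main}
Oriented trees $T$ and $T'$ with $K_T=K_{T'}$ are isomorphic.
\end{conjecture}

Hasebe and Tsujie \cite{HT} proved this for trees with a unique minimal element. Liu and Weselcouch \cite{LW} showed that $K_P$ is irreducible when $P$ is connected, and that it distinguishes series-parallel posets. In \cite{ADM} the conjecture is checked up to $11$ vertices, and the theorem of \cite{HT} is extended to certain rooted trees with both strict and weak edges. These recursive proofs start from a root, or an ordinal sum decomposition, that can be seen in the partial order. A general oriented tree has neither, and our task will be to manufacture a root.

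By a \emph{rooted tree} we mean an oriented tree in which an arbitrary vertex has been distinguished. Any other vertex is \emph{lower} if the edge joining it to its parent points to the parent, and \emph{upper} otherwise. We say that lower vertices \emph{match} the odd integers and that upper vertices match the even integers.

\begin{definition}
An \emph{$N$-filling} of a rooted tree $B$ is a map $f:B\to\{1,\ldots,N\}$ such that $f(u)\le f(v)$ whenever $v$ is the parent of $u$, with equality allowed only if $u$ matches $f(u)$. Put
\[
\psi_B^N=\sum_f\prod_{u\in B}x_{f(u)},
\]
summed over the $N$-fillings. The \emph{depth} $d(B)$ is the least $N$ with $\psi_B^N\ne0$.
\end{definition}

\begin{example}
If $B$ is a root with one lower child, then $d(B)=1$ and
$\psi_B^3=x_1^2+x_1x_2+x_1x_3+x_2x_3+x_3^2$.
If the child is upper, then $d(B)=2$ and $\psi_B^3=(x_1+x_2)(x_2+x_3)$.
\end{example}

Deleting an edge of an oriented tree leaves two components. Each of them, rooted at its end of that edge, is called a \emph{branch}.

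\begin{definition}
The \emph{radius} $\rho(T)$ of an oriented tree $T$ is its least depth over all choices of root. A vertex is \emph{central} if it lies in no branch of depth at most $\rho(T)-6$. We say that $T$ has an \emph{alternating centre} if $\rho(T)\ge7$ and every central vertex is a source or a sink of $T$.
\end{definition}

Informally, peel $T$ by removing, in odd rounds, the branches whose edges all point towards their root and, in even rounds, those whose edges all point away from it. The radius is the number of rounds needed, and the central vertices are those that reach the last six rounds. Here is our main result.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be oriented trees with $K_T=K_{T'}$. Then $\rho(T)=\rho(T')$. If both trees have alternating centres, then they are isomorphic.
\end{theorem}

\begin{example}
Take any rooted trees $B_1,\ldots,B_k$, with $k\ge2$, and join their roots to a new sink by long paths whose edges alternate in direction. Adjust the lengths so that the $k$ branches at the sink have equal depths. The result has an alternating centre. Thus every rooted tree occurs as a branch of a tree covered by Theorem \ref{thm:main}. In general the central vertices may also branch in any way.
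\end{example}

The chromatic quasisymmetric function of an oriented tree determines $K_T$ through its leading coefficient \cite[\S2]{ADM}. We therefore obtain the corresponding case of a question from \cite{AS}, which is also conjectured in \cite{ADM}.

\begin{corollary}
The chromatic quasisymmetric function distinguishes oriented trees with alternating centres.
\end{corollary}

We will only be able to fix the root while using fewer than $\rho(T)$ variables, a number that can be tiny compared with the size of $T$. So irreducibility in the ring of quasisymmetric functions is not enough for us, and we need the following finite version.

\begin{theorem}\label{thm:rooted}
Let $B$ be a rooted tree. If $N\ge d(B)+3$, then $\psi_B^N$ is irreducible. If $N\ge d(B)+4$ and $\psi_{B'}^N$ is a nonzero scalar multiple of $\psi_B^N$, then $B'\cong B$.
\end{theorem}

\begin{remark}
Several of our ingredients have precedents. Reconstruction by unique factorization is the strategy of \cite{HT}, and linear forms that vanish on disconnected posets are central to \cite{LW}. Lie idempotents defined by integrals over cones were constructed by Menous, Novelli and Thibon \cite{MNT}, and Chapoton \cite{Cha} related their Catalan idempotents to flows on rooted trees. The form $\chi$ of Section 2 is of this kind. Alternating alphabets and the cancellation property of Section 4 appear in the work of Aval, F\'eray, Novelli and Thibon \cite{AFNT}.
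\end{remark}

In Section 2 we derive from the Klyachko idempotent a linear form that is multiplicative at sources and sinks. In Section 3 we use it to extract from $K_T$ a sum over subtrees that all share a vertex. Theorems \ref{thm:rooted} and \ref{thm:main} are proved in Sections 4 and 5.

We finish the introduction with some conventions. Polynomials have rational coefficients, and a \emph{subtree} is nonempty and connected. The \emph{branches of a subtree} $S$ of $T$ are the components of $T-S$. The root of a branch has as its parent the other end of the deleted edge, and we call the branch lower or upper as its root is. The \emph{children} of a rooted tree $B$ are the branches of its root. Sorting fillings by their value at the root gives $\psi_B^0=0$ and
\begin{equation}\label{equ:rec}
\psi_B^j-\psi_B^{j-1}=x_j\prod_{C\text{ matches }j}\psi_C^j\prod_{C\text{ matches }j-1}\psi_C^{j-1},
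\end{equation}
where $C$ runs over the children of $B$.

\section{The Klyachko idempotent measures flows}

Call a function on finite posets a \emph{Lie functional} if it is a linear function of $K_P$ and vanishes when $P$ is empty or disconnected.

\begin{proposition}\label{pro:chi}
There is a rational-valued Lie functional $\chi$ with the following properties.
\begin{enumerate}
\item[(i)] $\chi(S)>0$ for every oriented tree $S$, and $\chi(S)=1$ if $|S|\le2$.
\item[(ii)] If an oriented tree $S$ is the union of subtrees $S_1$ and $S_2$ with a single common vertex, and this vertex is a source or a sink of $S$, then $\chi(S)=\chi(S_1)\chi(S_2)$.
\end{enumerate}
\end{proposition}

Label an $s$-element poset $P$ naturally by $1,\ldots,s$, and let $L(P)$ be its set of linear extensions, written as permutations. We use the expansion
\begin{equation}\label{equ:fund}
K_P=\sum_{\sigma\in L(P)}F_{D(\sigma)}
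\end{equation}
of \cite{Sta,Ges}, in which $D(\sigma)$ is the descent set and the fundamental quasisymmetric functions $F_D$ are linearly independent. For variables with $q_1\cdots q_s=1$, let
\[
\gmaj(\sigma)=\frac{\prod_{j\in D(\sigma)}q_{\sigma(1)}\cdots q_{\sigma(j)}}{\prod_{i=1}^{s-1}(1-q_{\sigma(1)}\cdots q_{\sigma(i)})}.
\]
By \cite[Theorem 1.7]{MR}, the multi-parameter Klyachko idempotent $\sum_\sigma\gmaj(\sigma)\sigma$ is a Lie element. Equivalently, $\gmaj$ sums to zero over the shuffles of any two nonempty words that together use each letter once.

\begin{lemma}\label{lem:product}
The sum $\sum_{\sigma\in L(P)}\gmaj(\sigma)$ is zero if $P$ is disconnected. If $P$ is an oriented tree, it equals
\[
\prod_e\Bigl(1-\prod_{v\in P_e}q_v\Bigr)^{-1},
\]
where $e$ runs over the edges and $P_e$ is the component of $P-e$ containing the tail of $e$.
\end{lemma}

\begin{proof}
If $P$ is disconnected, then $L(P)$ is a disjoint union of sets of shuffles.

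Suppose $P$ is a tree. Consider the order-reversing maps $f:P\to\mathbb Z$ modulo constant maps. The monomial $\prod_vq_v^{f(v)}$ depends only on the class of $f$. Each class is uniquely a nonnegative integer combination of the indicator functions of the $P_e$, so these monomials sum to the stated product.

On the other hand, by the fundamental lemma on $P$-partitions \cite{Sta}, each $f$ determines exactly one $\sigma\in L(P)$ such that $f(\sigma(i))\ge f(\sigma(i+1))$ for all $i$, with strict inequality at the descents. The classes belonging to $\sigma$ contribute $\gmaj(\sigma)$. All these series converge when the $q_v$ are positive and every $\prod_{v\in P_e}q_v$ is less than $1$. This is a nonempty open condition, so the two rational functions agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:chi}]
Let $a\in\mathbb R^s$ have sum zero, with no proper nonempty subsum equal to zero. Put $q_i=\epsilon^{a_i}$ and let $\epsilon\to0^+$. Then $\gmaj(\sigma)$ tends to
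\[
m_a(\sigma)=\begin{cases}(-1)^{|D(\sigma)|}&\text{if }D(\sigma)=\{i: a_{\sigma(1)}+\cdots+a_{\sigma(i)}<0\},\\ 0&\text{otherwise.}\end{cases}
\]
Set $\chi(\emptyset)=0$ and
\[
\chi(P)=2^{s-1}\sum_{\sigma\in L(P)}\int m_a(\sigma)\,e^{-|a_1|-\cdots-|a_s|}\,da_1\cdots da_{s-1}.
\]
Each integral is rational, since the exponent is an integral linear form on each of finitely many rational cones. The measure is invariant under permutations of $a_1,\ldots,a_s$, so the integral depends only on $D(\sigma)$. By \eqref{equ:fund} and Lemma \ref{lem:product}, $\chi$ is a Lie functional.

For a tree $S$, put $t_e=\sum_{v\in S_e}a_v$. This change of variables is unimodular. If we think of $t_e$ as a flow along $e$, then $a_v$ is the flow out of $v$ minus the flow into $v$. By Lemma \ref{lem:product}, $\sum_\sigma m_a(\sigma)$ is $1$ when every $t_e$ is positive, and is $0$ otherwise. Hence
\[
\chi(S)=\int_{t>0}\ \prod_v e^{-|a_v|}\prod_e 2\,dt_e ,
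\]
which gives (i). At a source or sink $v$ we have $|a_v|=\sum_{e\ni v}t_e$. The integral then splits at $v$, which gives (ii).
\end{proof}

\section{$K_T$ determines a sum over subtrees}

For a branch $B$, let $\varepsilon_B=(-1)^k$, where $k$ is the number of upper vertices of $B$, the root included.

\begin{proposition}\label{pro:loop}
For every Lie functional $\xi$ and every $N\ge0$, the enumerator $K_T$ determines the polynomial
\[
\Psi^N_\xi(T)=\sum_S z^{|S|}\,\xi(S)\prod_B\varepsilon_B\psi_B^N,
\]
where $S$ runs over the subtrees of $T$ and $B$ over the branches of $S$.
\end{proposition}

\begin{proof}
The maps
\[
\omega_x(P)=x^{|P|},\qquad \bar\omega_x(P)=\begin{cases}x^{|P|}&\text{if $P$ is an antichain,}\\0&\text{otherwise}\end{cases}
\]
are linear in $K_P$, because they read off the coefficients of the empty and the full descent set in \eqref{equ:fund}. Consider the ordered set of positions
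\[
1<2<\cdots<N<*<N'<\cdots<2'<1'.
\]
By splitting the variables of $K_T$ into consecutive alphabets, we see that $K_T$ determines $\sum_h\bigotimes_pK_{h^{-1}(p)}$, where $h$ runs over the order-preserving maps from $T$ to the positions. For odd $j$, apply $\omega_{x_j}$ at $j$ and $\bar\omega_{-x_j}$ at $j'$. For even $j$, apply $\bar\omega_{x_j}$ at $j$ and $\omega_{-x_j}$ at $j'$. At $*$, apply $P\mapsto z^{|P|}\xi(P)$.

In the terms that survive, $S=h^{-1}(*)$ is a subtree. A vertex at $j$ has weight $x_j$ and a vertex at $j'$ has weight $-x_j$. Adjacent vertices outside $S$ can share only a position $j$ with $j$ odd, or a position $j'$ with $j$ even. For fixed $S$, the sum factors over the branches of $S$.

We claim that the total weight of the placements of a branch $B$ away from $*$ is
\[
\begin{cases}
\varepsilon_B\psi_B^N&\text{if its parent is at $*$,}\\
\varepsilon_B\psi_B^j&\text{if its parent is at $j$ or $j'$, and $B$ matches $j$,}\\
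\varepsilon_B\psi_B^{j-1}&\text{if its parent is at $j$ or $j'$, and $B$ matches $j-1$.}
\end{cases}
\]
Assume this for the children $C$ of $B$. By \eqref{equ:rec}, the placements with the root of $B$ at $i$ have total weight $(\prod_C\varepsilon_C)(\psi_B^i-\psi_B^{i-1})$. Those with the root at $i'$ have the opposite total weight. The positions allowed by the parent form an initial segment if $B$ is lower, and a final segment if $B$ is upper. In each case the sum telescopes to the claimed value. The first case of the claim proves the proposition.
\end{proof}

Call a subtree \emph{$N$-admissible} if all its branches have depth at most $N$. Only these subtrees contribute to $\Psi^N_\xi(T)$.

\begin{lemma}\label{lem:core}
If $0\le N<\rho(T)$, then there is an $N$-admissible subtree $S_N$ contained in all the others. Moreover, $\rho(T)=N+1$ if and only if $S_N$ has a unique maximal element (for $N$ even) or a unique minimal element (for $N$ odd).
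\end{lemma}

\begin{proof}
Suppose two admissible subtrees are disjoint. Both branches at an edge separating them then have depth at most $N$. One of these two branches matches $N$. Take $N$-fillings of both, and raise the value at the root of the other one to $N$. This gives an $N$-filling of $T$ rooted at that vertex, contrary to $N<\rho(T)$.

So any two admissible subtrees meet. Every branch of their intersection is a branch of one of them, and hence the intersection is admissible. Since $T$ itself is admissible, $S_N$ exists.

Now let $N$ be even; the other case is dual. In an $(N+1)$-filling of $T$, for any root, the vertices of value $N+1$ form an $N$-admissible subtree with the root as its unique maximal element. Conversely, every such subtree gives a filling. Finally, a tree has a unique maximal element exactly when all its out-degrees are at most $1$, and this property passes to subtrees.
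\end{proof}

\begin{corollary}\label{cor:radius}
If $K_T=K_{T'}$, then $\rho(T)=\rho(T')$.
\end{corollary}

\begin{proof}
Assume $\rho(T)\le\rho(T')$ and put $N=\rho(T)-1$. Let $S_N$ and $S'_N$ be the subtrees given by Lemma \ref{lem:core}. The lowest power of $z$ in $\Psi^N_\chi(T)$ is $z^{|S_N|}$, so $|S_N|=|S'_N|$.

Suppose $N$ is even. If $P$ has $m$ maximal elements, then $\sum_I\omega_1(I)\bar\omega_t(P-I)=(1+t)^m$, where $I$ runs over the order ideals. Differentiating at $t=-1$ gives a Lie functional $\xi$ that equals $1$ if $m=1$ and $0$ otherwise (compare \cite{LW}). By Lemma \ref{lem:core}, the coefficient of $z^{|S_N|}$ in $\Psi^N_\xi(T)$ is nonzero. Hence $\xi(S'_N)\neq0$, and so $\rho(T')=N+1$. For odd $N$, use minimal elements.
\end{proof}

\section{$\psi_B^N$ is irreducible}

In this section we prove Theorem \ref{thm:rooted}. For $F\in\Q[z][x_1,\ldots,x_N]$ and $M\le N$, write $F^M$ for the result of setting $x_{M+1},\ldots,x_N$ equal to zero. This agrees with the notation $\psi_B^M$. We say that $F$ has the \emph{cancellation property} if, for each $j<N$, the substitution $x_{j+1}=-x_j$ yields a polynomial that does not involve $x_j$. Such polynomials form a ring, and the property passes from $F$ to each $F^M$.

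\begin{lemma}\label{lem:cancel}
Suppose $F$ has the cancellation property.
\begin{enumerate}
\item[(i)] For each $j$, setting $x_{j+1}=-x_j$ yields $F^{N-2}$, evaluated at the remaining variables.
\item[(ii)] If $F$ does not involve $x_N$, then it involves none of the $x_i$.
\item[(iii)] If $F^{N-2}\ne0$, then every factor of $F$ has the cancellation property.
\end{enumerate}
Furthermore, every $\psi_B^N$ has the cancellation property.
\end{lemma}

\begin{proof}
(i) This is clear for $j=N-1$. Setting $x_j=-x_{j+1}=x_{j+2}$ shows that $j$ and $j+1$ yield the same polynomial.

(ii) If $F$ does not involve $x_{j+1}$, then the substitution leaves $F$ unchanged, and so $F$ does not involve $x_j$.

(iii) The factors of a nonzero polynomial that does not involve $x_j$ do not involve $x_j$ either.

For the last assertion, assume it for the children of $B$, and set $x_{j+1}=-x_j$. Then $\psi_C^{j+1}=\psi_C^{j-1}$ for each child $C$, so the increments \eqref{equ:rec} for $j$ and $j+1$ cancel. None of the other increments involves $x_j$.
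\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
Let $d=d(B)$. Since $\psi_B^N$ is homogeneous, a proper factorization of it specializes to one of $\psi_B^{d+3}$. For irreducibility we may therefore take $N=d+3$. Let $G$ be a nonconstant factor of $\psi_B^N$. It is homogeneous, and it has the cancellation property by Lemma \ref{lem:cancel}(iii). We first show that
\begin{equation}\label{equ:hard}
G^{d-1}=0.
\end{equation}

This is clear if $d=1$, so let $d\ge2$. The increment \eqref{equ:rec} vanishes for $j=d-1$ but not for $j=d$. Hence some child $C$ that matches $d$ has $\psi_C^{d-2}=0$. Choose an irreducible factor $U$ of $\psi_C^{N-1}$ with $U^{d-2}=0$. Since $\psi_C^{N-3}=\psi_C^d\neq0$, the polynomial $U$ has the cancellation property in $N-1$ variables, and so it involves $x_{N-1}$. In particular, $U$ does not divide $\psi_B^{N-2}$.

The increments for $j=N-1$ and $j=N$ are both divisible by $\psi_C^{N-1}$, so $\psi_B^N\equiv\psi_B^{N-2}\pmod U$. Thus $\psi_B^N$, as a polynomial in $x_N$ over the domain $\Q[x_1,\ldots,x_{N-1}]/(U)$, is a nonzero constant. Its factor $G$ is then constant as well. Evaluating at $x_N=-x_{N-1}$ gives
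\[
G\equiv G^{N-2}\pmod U .
\]
Now set $x_1=x_2=x_3=x_4=0$. By Lemma \ref{lem:cancel}(i), $U$ becomes $U^{d-2}=0$ and $G$ becomes $G^{d-1}(x_5,\ldots,x_N)$. Since $G^{N-2}$ does not involve $x_N$, we see that $G^{d-1}$ does not involve its last variable. Lemma \ref{lem:cancel}(ii) and homogeneity give \eqref{equ:hard}.

By \eqref{equ:hard}, $G^{d+1}$ is divisible by $x_d+x_{d+1}$. If $\psi_B^N$ were reducible, then $\psi_B^{d+1}$ would therefore be divisible by $(x_d+x_{d+1})^2$. However, \eqref{equ:rec} gives
\[
\psi_B^{d+1}=\prod_C\psi_C^d\cdot\Bigl(x_d\prod_{C'}\psi_{C'}^{d-1}+x_{d+1}\prod_{C'}\psi_{C'}^{d+1}\Bigr),
\]
where $C$ runs over the children that match $d$, and $C'$ over the others. The first product is nonzero and does not involve $x_{d+1}$. The part of the bracket of degree one in $x_d,x_{d+1}$ is $(x_d+x_{d+1})\prod_{C'}\psi_{C'}^{d-1}$, which is nonzero. Hence $(x_d+x_{d+1})^2$ does not divide $\psi_B^{d+1}$, and $\psi_B^N$ is irreducible.

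Now let $N\ge d+4$, and suppose $\psi_{B'}^N$ is proportional to $\psi_B^N$. Then $d(B')=d$, and the increments \eqref{equ:rec} for $j=N$ are proportional. Every factor $\psi_C^M$ of these increments, where $M$ is $N$ or $N-1$, has $M\ge d(C)+4$. Indeed, $d(C)\le d$ always holds, and if $M=d+3$ then $C$ does not match $d$, so that $d(C)\le d-1$. These factors are therefore irreducible. By Lemma \ref{lem:cancel}(ii), such a factor involves $x_N$ exactly when $C$ matches $N$. Unique factorization and induction on the number of vertices show that $B$ and $B'$ have the same lower children and the same upper children.
\end{proof}

\section{$K_T$ determines a tree with an alternating centre}

Throughout this section $T$ has an alternating centre, and $N=\rho(T)-1\ge6$.

\begin{lemma}\label{lem:centre}
The subtree $S_N$ consists of a single vertex $c$, which is central.
\end{lemma}

\begin{proof}
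The complement of a branch of depth at most $N$ is $N$-admissible, so every vertex of $S_N$ is central. Suppose $N$ is even; the other case is dual. By Lemma \ref{lem:core}, $S_N$ has a unique maximal element. If $|S_N|\ge2$, choose a leaf $u$ of $S_N$ other than this element. Then $u$ is a source of $T$, so all the branches of $S_N$ attached at $u$ match $N$. Giving $u$ the value $N$ shows that $S_N-u$ is admissible, a contradiction.
\end{proof}

Root $T$ at $c$. From now on we consider only branches that do not contain $c$, and all of these have depth at most $N$. Call such a branch \emph{outer} if its depth is at most $N-5$, and \emph{inner} otherwise.

Let $B$ be inner, of depth $d\ge2$. Its root is central, so its children are all lower or all upper. If they match $j-1$, where $j\ge2$, then \eqref{equ:rec} gives
\begin{equation}\label{equ:linear}
\psi_B^j=\psi_B^{j-1}+\frac{x_j}{x_{j-1}}\bigl(\psi_B^{j-1}-\psi_B^{j-2}\bigr).
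\end{equation}
It follows that the children $C$ match $d$, and that
\begin{equation}\label{equ:first}
\psi_B^d=x_d\prod_C\psi_C^d,\qquad \psi_B^{d+1}=(x_d+x_{d+1})\prod_C\psi_C^d .
\end{equation}
So the root of $B$ is a sink if $d$ is odd and a source if $d$ is even. Consequently the depth of an inner child of $B$ has the opposite parity to $d$. In the same way, $c$ is a sink if $\rho(T)$ is odd and a source if $\rho(T)$ is even.

\begin{lemma}\label{lem:onefactor}
If $B$ is inner and $M>d(B)$, then $\psi_B^M$ is not a product of two nonconstant polynomials with the cancellation property.
\end{lemma}

\begin{proof}
Let $d=d(B)$ and specialize to $d+1$ variables. Both factors remain nonzero and homogeneous of positive degree, so both involve $x_{d+1}$ by Lemma \ref{lem:cancel}(ii). This contradicts \eqref{equ:first}.
\end{proof}

For a branch $B$ with parent $p$, define
\[
A_B=\varepsilon_B\sum_S z^{|S|}\chi(S\cup\{p\})\prod_E\varepsilon_E\psi_E^N ,
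\]
where $S$ is empty or is a subtree of $B$ containing its root, and $E$ runs over the components of $B-S$. This polynomial is homogeneous of degree $|B|$ in $x_1,\ldots,x_N,z$, and
\begin{equation}\label{equ:expand}
A_B=\psi_B^N\pm z\prod_C\psi_C^N+O(z^2),
\end{equation}
where $C$ runs over the children of $B$. It has the cancellation property, and its coefficient of $z^{|B|}$ is a nonzero number. By Lemma \ref{lem:cancel}(iii), all its factors have the cancellation property.

Proposition \ref{pro:chi}(ii), applied at the root of an inner branch $B$, gives
\begin{equation}\label{equ:arec}
A_B=\psi_B^N\pm z\prod_CA_C .
\end{equation}
Every $N$-admissible subtree contains $c$, so the same proposition, applied at $c$, gives
\begin{equation}\label{equ:factor}
\Psi_\chi^N(T)=\pm z\prod_BA_B,
\end{equation}
where $B$ runs over the branches of $\{c\}$. It remains to show that this is a factorization into irreducibles and that the factors determine the branches.

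\begin{proposition}\label{pro:airr}
Every $A_B$ is irreducible.
\end{proposition}

\begin{proof}
Suppose $A_B=GH$ with $G$ and $H$ nonconstant. Their values $G_0$ and $H_0$ at $z=0$ are nonconstant, have the cancellation property, and satisfy $G_0H_0=\psi_B^N$. By Theorem \ref{thm:rooted} and Lemma \ref{lem:onefactor}, we must have $d(B)=N$.

Call a child $C$ of $B$ \emph{tight} if $d(C)=N-1$, and \emph{loose} otherwise. Below, $D$ runs over the children of $C$. If $C$ is tight, then every $D$ has depth at most $N-2$, and
\begin{equation}\label{equ:tight}
\psi_C^N=(x_{N-1}+x_N)\prod_D\psi_D^{N-1}.
\end{equation}
If $C$ is loose, then it is outer, or else inner of depth $N-3$. In both cases:
\begin{itemize}
\item $\psi_C^{N-2}\ne0$;
\item $\psi_C^{N-1}$ and $\psi_C^N$ are irreducible;
\item among loose children, $\psi_C^{N-1}$ determines $\psi_C^N$, both being taken up to a scalar.
\end{itemize}
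For outer $C$ this follows from Theorem \ref{thm:rooted}. For inner $C$ it follows from Lemmas \ref{lem:cancel}(iii) and \ref{lem:onefactor} and from \eqref{equ:linear}.

We have $G_0H_0=x_N\prod_C\psi_C^N$, and $x_N$ divides this exactly once. Say $x_N$ divides $G_0$. By Lemma \ref{lem:cancel}(ii), $H_0$ has an irreducible factor $U$ that involves $x_N$. We may take $U=x_{N-1}+x_N$, or $U=\psi_C^N$ with $C$ loose. In either case $\pi=U^{N-1}$ is irreducible and involves $x_{N-1}$.

Localize $\Q[x_1,\ldots,x_N,z]$ at the prime ideal $(\pi,x_N,z)$. The associated graded ring is the polynomial ring $k[\pi,x_N,z]$, where $k$ is the fraction field of $\Q[x_1,\ldots,x_{N-1}]/(\pi)$. Write $\ini(F)$ for the form of lowest degree of $F$, so that $\ini$ is multiplicative. Then
\[
\ell:=\ini(U)=\pi+\lambda x_N\quad\text{with }\lambda\ne0.
\]
Indeed, $\lambda=1$ if $U=x_{N-1}+x_N$. If $U=\psi_C^N$, then $\lambda$ is the class of $\prod_D\psi_D^{N-1}$, whose factors are nonzero and have smaller degree than $\pi$.

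We now compute $\ini(A_C)$ for each child $C$ of $B$. The letter $\mu$ denotes a nonzero element of $k$.

\emph{Case 1: $U$ divides $\psi_C^N$.} Either $U=x_{N-1}+x_N$ and $C$ is tight, or $C$ is loose and $\psi_C^N$ is proportional to $U$. The class of $\prod_D\psi_D^{N-1}$ in $k$ is nonzero. In the first situation this holds because $\psi_D^{N-2}\ne0$, and in the second by degree. So $\ini(\psi_C^N)=\mu\ell$, and \eqref{equ:expand} gives $\ini(A_C)=\mu(\ell+\gamma z)$ with $\gamma\ne0$.

\emph{Case 2: $U$ does not divide $\psi_C^N$.} We claim that $\ini(A_C)=\ini(\psi_C^N)=\mu\pi^a$ for some $a\ge0$. If $C$ is loose, then $\pi$ does not divide $\psi_C^{N-1}$, by the three properties listed above, and the claim holds with $a=0$.

If $C$ is tight, then $U\ne x_{N-1}+x_N$, and $x_{N-1}+x_N$ is a unit of the local ring. Each $\psi_D^{N-1}$ is irreducible if $D$ is outer, and has degree one in $x_{N-1}$ by \eqref{equ:linear} if $D$ is inner. So $\pi$ divides it at most once. Let $a$ be the number of $D$ for which it does. By \eqref{equ:tight}, $\ini(\psi_C^N)=\mu\pi^a$. For each of these $D$ the polynomial $A_D$ lies in the maximal ideal, so $z\prod_DA_D$ has order greater than $a$. The claim now follows from \eqref{equ:arec}.

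Let $m\ge1$ be the number of children in Case 1. Combining the two cases with \eqref{equ:first} and \eqref{equ:arec}, we get
\[
\ini(A_B)=\mu\pi^b\Bigl(x_N\ell^m\pm z\prod_{i=1}^m(\ell+\gamma_iz)\Bigr)
\]
for some $b\ge0$. In the coordinates $x_N,\ell,z$, the bracket has degree one in $x_N$ with coprime coefficients, and so it is irreducible.

Since $z$ does not divide $\ini(A_B)$, setting $z=0$ in $\ini(G)$ and $\ini(H)$ gives $\ini(G_0)$ and $\ini(H_0)$. Because $x_N$ divides $\ini(G_0)$, the bracket must divide $\ini(G)$. Hence $\ini(H)$ is a scalar times a power of $\pi$. But $\ell=\pi+\lambda x_N$ divides $\ini(H_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Corollary \ref{cor:radius}. Suppose both trees have alternating centres. They then have the same value of $N$.

We claim that if $B$ and $B'$ are branches of $T$ and $T'$ with $A_B$ proportional to $A_{B'}$, then $B\cong B'$ as rooted trees. Setting $z=0$ shows that $\psi_B^N$ and $\psi_{B'}^N$ are proportional, with the same constant. In particular, $d(B)=d(B')$. If the two branches are outer, the claim is Theorem \ref{thm:rooted}. If they are inner, then their roots are both sources or both sinks, according to the parity of the depth. By \eqref{equ:arec}, the products $\prod_CA_C$ and $\prod_{C'}A_{C'}$ over their children are proportional. Proposition \ref{pro:airr} and induction on the number of vertices pair these children up into isomorphic pairs, which proves the claim.

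By Proposition \ref{pro:loop}, $\Psi_\chi^N(T)=\Psi_\chi^N(T')$. By \eqref{equ:factor}, Proposition \ref{pro:airr} and the claim, the branches at $c$ and at the corresponding vertex $c'$ of $T'$ form the same multiset of rooted trees. Finally, $c$ and $c'$ are both sources or both sinks, according to the parity of the radius. Hence $T\cong T'$.
\end{proof}

We end by indicating why this proof does not give all of Conjecture \ref{con:main}. Sections 2--4 apply to every oriented tree, but \eqref{equ:arec} and \eqref{equ:factor} need $\chi$ to be multiplicative at the central vertices. Let $\vee$, $\wedge$ and $C_3$ be the three oriented trees on three vertices, with $C_i$ denoting the $i$-element chain. Then
\[
K_\vee+K_\wedge=K_{C_3}+K_{C_1}K_{C_2}.
\]
So every Lie functional satisfies $\xi(C_3)=\xi(\vee)+\xi(\wedge)$, and none with $\xi(C_2)\ne0$ is multiplicative at all vertices. Central vertices with both incoming and outgoing edges therefore require a further idea.

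\end{document}
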